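# Sharp Bounds for Blind Policies without Moment Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the average sojourn time under blind scheduling with that under the Shortest Remaining Processing Time (SRPT) policy. For the M/GI/1 queue with load $\rho$, the worst ratio between the best blind policy and SRPT, over all job size distributions, is shown to equal $\theta+\log\theta+O(1)$, where $\theta=\log(e/(1-\rho))$. Exponential job sizes are extremal up to an additive constant, and the leading term is attained by one policy that knows neither the load nor the distribution. For the GI/GI/1 queue, we prove the logarithmic bound of Bansal, Kamphorst and Zwart without their moment condition on the job sizes, and with the optimal leading constant 1 if the load is known. New policies are needed for this, as we show that the policy they analysed can lose a factor of order $1/(1-\rho)$.

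*Keywords: GI/GI/1 queue, sojourn time, heavy traffic, competitive analysis, blind policies, multilevel feedback, foreground-background*

## 1 Introduction

The average sojourn time of a job, from arrival to completion, is the standard yardstick for a pre-emptive single-server queue. It is minimised by SRPT [18], which must know the size of every job. A *blind* policy only observes arrivals, departures and the service that it has handed out. This paper asks how much is lost by scheduling blindly.

The M/M/1 queue shows that the loss is unbounded. There, no blind policy improves on First In First Out (FIFO) [8], whereas SRPT gains a factor of order $\log(1/(1-\rho))$ [3, 15]. For heavy-tailed job sizes SRPT gains much more over FIFO, but blind policies such as Foreground-Background (FB) may follow suit [4, 12].

The same question has been studied in competitive analysis. On instances with $n$ jobs, every randomized blind algorithm loses a factor $\Omega(\log n)$ [17]. The Randomized Multilevel Feedback (RMLF) algorithm of Kalyanasundaram and Pruhs [11] matches this bound, as was shown by Becchetti and Leonardi [6]. Bansal, Kamphorst and Zwart [5] applied that result to the busy periods of a GI/GI/1 queue. For an extension eRMLF of the algorithm, they proved that

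$$
\mathbb E[T_{\rm eRMLF}]=O\Big(\log\frac1{1-\rho}\Big)\,\mathbb E[T_{\rm SRPT}]\qquad\text{as }\rho\to1. \tag{1.1}
$$

Their theorem requires the job sizes to have a uniformly bounded moment of some order $\alpha>2$, and its constant is unspecified.

To our knowledge, (1.1) has remained the best general comparison between blind policies and SRPT. Later work compares blind policies with the Gittins policy [22], which is the best blind policy in the M/GI/1 queue [21]. Other work learns the job size distribution [9] or allows some information on the sizes [10, 16].

We improve (1.1) in three ways.

1. The moment condition is removed. Multilevel feedback with a single random shift satisfies a logarithmic bound with absolute constants, for every stable GI/GI/1 queue (Theorem 1).
2. The leading constant is reduced to 1, which is optimal, by a policy with one parameter (Theorem 2). In the setting of [5], this parameter depends only on the load.
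3. For Poisson arrivals, the worst ratio is determined up to an additive constant at every load. The leading constant 1 is then attained without any parameter (Theorem 3).

We also show that (1.1) itself is false without a moment condition (Proposition 2).

The proofs do not use the competitive ratio of RMLF. They combine a sample path inequality, which charges every job to SRPT in proportion to its remaining size, with estimates that compare busy period functionals to $\mathbb E[T_{\rm SRPT}]$ itself. Several ingredients come from earlier work. Exponential perturbation of the targets is due to [11], and randomly shifted geometric sequences are standard in online algorithms [13]. Treating the first job of each queue separately follows [6, 7]. The sample path inequality is related to the volume arguments of [6, 10], and its proof uses the integration over levels from [2, 20].

Section 2 describes the model. Section 3 contains the sample path inequality and the algorithms. The results are stated in Section 4 and proven in Section 5, using propositions that are established in Section 6. Section 7 concludes, and the appendix contains two counterexamples.

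## 2 Preliminaries

### Model

Job $j\in\mathbb Z$ arrives at time $r_j$, with $r_0=0$, and has size $B_j$. The sizes and the interarrival times $A_j=r_{j+1}-r_j$ form two independent i.i.d. sequences of strictly positive random variables, distributed as $B$ and $A$. The server has unit speed. Our only standing assumption is $\mathbb E[B]<\mathbb E[A]<\infty$. We write

$$
\rho=\frac{\mathbb E[B]}{\mathbb E[A]},\qquad \varepsilon=1-\rho,\qquad \theta=\log\frac{e}{1-\rho}.
$$

A job that arrives at the instant the system empties starts a new busy period.

### Queueing functionals

For $b\in(0,\infty]$ and $w\ge0$, define

$$
\tau_b(w)=\min\Big\{n\ge1:\sum_{i=1}^n(B_i\wedge b-A_i)\le-w\Big\},\qquad \nu_b(w)=\mathbb E[\tau_b(w)].
$$

The index is dropped if $b=\infty$. The function $\nu_b(w)$ is finite, non-decreasing in both arguments and subadditive in $w$. The number of jobs in a busy period is distributed as $N=\tau(0)$. We measure congestion by

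$$
M=\mathbb E[\nu(B)],
$$

the mean number of jobs in a busy period that starts with one extra job, not counting that job. Note that $1\le\mathbb E[N]\le M<\infty$.

Let $W_b$ be the stationary work found by job 0 if all sizes are truncated at $b$. Let

$$
P_b(w)=\inf\Big\{u\ge0:\ w+\sum_{0<r_i<u}B_i\wedge b\le u\Big\},\qquad p_b(w)=\mathbb E[P_b(w)],
$$

describe the truncated busy period with initial work $w$. If $A_0\ge w$, then $P_b(w)=w$. Otherwise $P_b(w)$ equals $w$ plus the truncated sizes of the jobs $1,\dots,\tau_b(w-A_0)$. Wald's identity gives

$$
w+\mathbb P(A\le w/2)\,\mathbb E[B\wedge b]\,\nu_b(w/2)\ \le\ p_b(w)\ \le\ w+\mathbb E[B\wedge b]\,\nu_b(w). \tag{2.1}
$$

For Poisson arrivals with rate $\lambda$ we have

$$
p_b(w)=\frac{w}{1-\lambda\mathbb E[B\wedge b]}. \tag{2.2}
$$

### Scheduling policies

As in [5], policies may pre-empt and randomize, but they may not use future arrivals or earlier busy periods. A policy is blind if it does not use the sizes of unfinished jobs. All policies constructed below are work-conserving, so they have the same busy periods.

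Let $T_j$ be the sojourn time of job $j$. By regeneration [1, Ch. VI and X], the average sojourn time is

$$
\mathbb E[T]=\mathbb E[T_0]=\frac1{\mathbb E[N]}\,\mathbb E\Big[\sum_{j\text{ in a busy period}}T_j\Big], \tag{2.3}
$$

and the same formula holds for other non-negative functionals of a job. We abbreviate $\mathrm{OPT}=\mathbb E[T_{\rm SRPT}]$, and often use $\mathbb E[B]\le\mathrm{OPT}$.

### Conventions

Logarithms are natural. The letter $C$ denotes an absolute constant that may change from line to line. The *seeds* $\xi_j$ are independent standard exponential random variables, drawn by the scheduler.

## 3 Competitive analysis of level policies

The *age* $s_j(t)$ of job $j$ is the service it has received by time $t$. A *level policy* gives every job a non-decreasing, right-continuous function $\Lambda_j$ with $\Lambda_j(0)=0$ and $\Lambda_j(s)\ge s$. The *level* of the job is $\Lambda_j(s_j(t))$. The server is work-conserving and only works on jobs that have the lowest level among those present. When the time $t$ is clear, we write $s_j$ and $\Lambda_j$ for the age and the level.

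Let $O(t)$ be the set of jobs that are present at time $t$ under SRPT, on the same input.

**Lemma 1.** *For every level policy, with integrals taken over the sojourn of job 0,*

$$
\mathbb E\int \mathbf 1(0\notin O(t))\,\frac{B_0-s_0}{\Lambda_0}\,dt\le\mathrm{OPT}, \tag{3.1}
$$

$$
\mathbb E\int\min\Big\{1,\frac{B_0-s_0}{\Lambda_0}\Big\}\,dt\le2\,\mathrm{OPT}. \tag{3.2}
$$

*If all functions $\Lambda_j$ are continuous, then also*

$$
\mathbb E\int\frac{B_0\wedge\Lambda_0-s_0}{\Lambda_0}\,dt\le\mathrm{OPT}. \tag{3.3}
$$

*Proof.* Fix a time $t$ that is not an arrival epoch. Let $S$ be the set of jobs present under the level policy, let $O=O(t)$, and put $\Lambda_j^-=\Lambda_j(s_j-)\ge s_j$.

Suppose that some job in $S$ has level at most $\ell$. Let $[u,t]$ be the longest interval during which such a job is always present, and let $J$ be the set of jobs that arrive in it. Levels never decrease, so during $[u,t]$ the server works only on jobs in $J$, and only at levels up to $\ell$. Hence $\sum_{J}s_j=t-u$. Since SRPT has completed the jobs in $J\setminus O$, we also have $\sum_{J\setminus O}B_j\le t-u$. It follows that $\sum_{J\setminus O}(B_j-s_j)\le\sum_{J\cap O}s_j$, and therefore

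$$
\sum_{j\in S\setminus O}(B_j-s_j)\,\mathbf 1(\Lambda_j\le\ell)\le\sum_{j\in O}s_j\,\mathbf 1(\Lambda_j^-\le\ell).
$$

This is trivially true for all other $\ell>0$. Integration against $d\ell/\ell^2$ yields

$$
\sum_{j\in S\setminus O}\frac{B_j-s_j}{\Lambda_j}\le\sum_{j\in O}\frac{s_j}{\Lambda_j^-}\le|O|. \tag{3.4}
$$

Integrating over a busy period and applying (2.3) proves (3.1). For (3.2), first add 1 to both sides for every job in $S\cap O$. For (3.3), add $1-s_j/\Lambda_j$ for each such job instead. As $\Lambda_j^-=\Lambda_j$, the middle expression then remains at most $|O|$. ∎

### 3.1 Multilevel feedback algorithms

A multilevel feedback (MLF) algorithm is specified by levels $(\ell_k)_{k\in\mathbb Z}$ that increase from $0$ to $\infty$, and by *weights* $V_j\in(0,1]$. Job $j$ has level $\ell_k$ while $V_j\ell_{k-1}\le s_j<V_j\ell_k$. Ties are broken in favour of the earliest arrival. The numbers $V_j\ell_k$ are the *targets* of the job. A present job is *waiting* if its age equals one of its targets, and *in progress* otherwise.

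We consider three such algorithms.

- **sMLF** (shifted) has $V_j=1$ and $\ell_k=2^{k+U}$. The shift $U$ is uniform on $[0,1)$ and is drawn once per busy period.
- **tMLF$(K)$** (tuned) has a parameter $K\ge32$. With $\delta=K^{-1/5}$ and $L=K/(1-\delta)$, it uses $\ell_k=(1+\delta)^k$ and $V_j=\max\{\delta,1-\xi_j/L\}$.
- **eRMLF** [5] has $\ell_k=2^k$. The $i$-th job of a busy period has weight $\max\{\frac12,1-\xi/(24\log i)\}$, where $\xi$ is its seed.

Call the service of job $j$ at level $\ell_k$ the *piece* $(k,j)$. An MLF algorithm always serves the lexicographically first pending piece. Let $Y_k(t)$ be the idle time during $[0,t]$ of a queue that is fed only with the pieces of jobs $j\ne0$ that precede $(k,0)$.

**Lemma 2.** *Suppose that the weights are i.i.d. and independent of the input. Then $Y_k$ does not depend on $(B_0,V_0)$, and $Y_{k+1}\le Y_k$. If $y\le B_0$ and $V_0\ell_{k-1}<y\le V_0\ell_k$, then*

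$$
s_0(t)\ge y\iff Y_k(t)\ge y .
$$

*Proof.* The first two claims are immediate. The pieces that define $Y_k$, together with the first $y$ units of job 0, have priority over all other work. Among them, the last part of job 0 has the lowest priority. Thus job 0 reaches age $y$ when this work first runs out, which is when $Y_k$ reaches $y$. ∎

### 3.2 Weighted Foreground-Background algorithms

A weighted FB algorithm is the level policy with $\Lambda_j(s)=s/V_j$. The jobs of lowest level share the server in proportion to their weights.

The first job of a busy period has *depth* 1. For every other job, the scheduler selects a *parent* among the jobs in service at its arrival, with probabilities equal to their service rates. The depth $D_j$ of the job is that of its parent plus one. We use weights $V_j=\psi_{D_j}(\xi_j)$ in two ways.

- **FB$_\rho$** ignores the depth. It has $\psi(y)=\max\{1/L,\,1-y/L\}$ with $L=\theta+\log\theta+1$.
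- **FB$_*$** has no parameter. Let $n_d$ be the least integer $n\ge2$ with $e^n\ge dn^6$. With $n=n_d$, set

$$
\psi_d(y)=1-\frac{y}{n+2}\quad(y\le n),\qquad \psi_d(y)=\frac{1+n/y}{n+2}\quad(y>n).
$$

All algorithms of Sections 3.1 and 3.2 are blind, and none of them uses the job size distribution.

## 4 Main results

The first two theorems hold for every stable GI/GI/1 queue.

**Theorem 1.** $\ \mathbb E[T_{\rm sMLF}]\le(18\log M+C)\,\mathbb E[T_{\rm SRPT}]$.

**Theorem 2.** *If $K\ge\max\{32,\log M\}$, then $\mathbb E[T_{{\rm tMLF}(K)}]\le(K+CK^{4/5})\,\mathbb E[T_{\rm SRPT}]$.*

The next proposition expresses these bounds in terms of the load.

**Proposition 1.**

*(a) For Poisson arrivals, $M=(1+\rho)/(1-\rho)$.*

*(b) If $\mathbb E[A^2]\le c$ and $\mathbb P(B-A\ge\eta)\ge\gamma$ for some $\eta,\gamma>0$, then $M\le C_1/(1-\rho)$, where $C_1$ depends only on $c,\eta,\gamma$.*

*(c) If $\mathbb E[A^p]\le c\,\mathbb E[A]^p$ for some $p>1$, then $M\le C_2(1-\rho)^{-p/(p-1)}$, where $C_2$ depends only on $c,p$.*

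The conditions in (b) are among the standing assumptions of [5]. Theorems 1 and 2 therefore have the following consequence.

**Corollary 1.** *Consider a sequence of GI/GI/1 queues with $\rho\to1$. If the conditions of Proposition 1(b) or 1(c) hold with fixed constants, then sMLF satisfies the bound (1.1). In case (b), the choice $K=\max\{32,\theta+\log\theta\}$ gives*

$$
\mathbb E[T_{{\rm tMLF}(K)}]\le(1+o(1))\log\Big(\frac1{1-\rho}\Big)\,\mathbb E[T_{\rm SRPT}].
$$

For Poisson arrivals we obtain sharper bounds. Part (c) below also shows that the constant 1 in Theorem 2 and Corollary 1 cannot be improved.

**Theorem 3.** *For every M/GI/1 queue with $\rho<1$,*

*(a) $\mathbb E[T_{{\rm FB}_\rho}]\le(\theta+\log\theta+C)\,\mathbb E[T_{\rm SRPT}]$;*

*(b) $\mathbb E[T_{{\rm FB}_*}]\le(\theta+7\log\theta+C)\,\mathbb E[T_{\rm SRPT}]$.*

*(c) In the M/M/1 queue, every blind policy $\pi$ has $\mathbb E[T_\pi]\ge(\theta+\log\theta-C)\,\mathbb E[T_{\rm SRPT}]$.*

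Finally, eRMLF cannot take the place of our policies, and $M$ cannot be replaced by $1/(1-\rho)$ for arbitrary arrivals.

**Proposition 2.**

*(a) For every $\rho\in[3/4,1)$ there is an M/GI/1 queue with load $\rho$, a two-point job size distribution and $1\le\mathbb E[B]\le3/2$, such that*

$$
\mathbb E[T_{\rm eRMLF}]\ge\frac{1}{24(1-\rho)}\,\mathbb E[T_{\rm SRPT}].
$$

*(b) For every $\rho\in(0,1)$, the ratio between the best blind policy and SRPT is unbounded over the GI/M/1 queues with load $\rho$.*

*Remark 1.* By Theorem 3(a) and (c), the M/GI/1 queue with load $\rho$ satisfies

$$
\sup_{B}\ \inf_{\pi\text{ blind}}\ \frac{\mathbb E[T_\pi]}{\mathbb E[T_{\rm SRPT}]}=\theta+\log\theta+O(1),
$$

uniformly in $\rho$. This is therefore also the worst ratio between the Gittins policy and SRPT. The leading term of the lower bound is known [3, 15]. Part (c) refines it using the classical formula for SRPT.

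## 5 Proofs of the main theorems

### 5.1 Proof strategy

By Lemma 1, SRPT pays for the time during which the remaining size of a job is comparable to its level. The difficulty lies with jobs that are nearly finished. Randomization ensures that a waiting job has, on average, a fraction of order $1/\log M$ of its level left, apart from an exceptional event of probability about $1/M$. On that event we use a crude bound that loses a factor of order $M$. Jobs in progress are treated separately.

For the crude bound, suppose that a level policy serves job 0 only at levels up to $b$. While job 0 is present, the server then works only on the first $b$ units of any job. At most $W_b$ of the work at these levels is pending when job 0 arrives. Hence

$$
T_0\le P_b(W_b+b). \tag{5.1}
$$

Let $\Gamma(b)$ be the mean of the right-hand side, which is non-decreasing in $b$. The following three propositions are proven in Section 6.

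**Proposition 3.** *For all $R\ge1$, $\ \mathbb E[\Gamma(RB)]\le4RM\cdot\mathrm{OPT}$.*

**Proposition 4.** *For all $R\ge1$, $\ \mathbb E[p_{RB}(B/2)]\le16R^2\cdot\mathrm{OPT}$.*

**Proposition 5.** *Consider an MLF algorithm with $\ell_{k+1}/\ell_k=q\in(1,2]$ for all $k$, and with i.i.d. weights in $[\delta,1]$ that are independent of the input. The mean time that job 0 is in progress is at most $136\,\kappa\,\delta^{-2}\,\mathrm{OPT}$, where $\kappa=1+\log(64/\delta^2)/\log q$.*

### 5.2 The shifted algorithm: proof of Theorem 1

By (2.3), we may fix the shift $U$ for all busy periods and average over it afterwards. Proposition 5, with $q=2$ and $\delta=1$, bounds the time in progress by $C\cdot\mathrm{OPT}$. It remains to bound the waiting time.

Consider any MLF algorithm with unit weights in which $a/2$, $a$ and $2a$ are consecutive levels. Let $w(a)$ be the mean time that job 0 waits at age $a$, given its size $B_0>a$. By Lemma 2, $w(a)$ depends neither on that size nor on the other levels. The mean waiting time under sMLF is therefore

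$$
\frac1{\log2}\int_0^\infty w(a)\,\mathbb P(B>a)\,\frac{da}a. \tag{5.2}
$$

Define

$$
z(a)=w(a)\,\mathbb E\Big[\min\Big\{1,\frac{(B-a)^+}{2a}\Big\}\Big],\qquad z_i=\sup_{2^i\le a<2^{i+1}}z(a).
$$

Fix a residue class modulo 3, and choose any $a_i\in[2^i,2^{i+1})$ for each $i$ in this class. The triples $a_i/2,\,a_i,\,2a_i$ do not interlace, so together they form the levels of an MLF algorithm. Applying (3.2) to that algorithm gives $\sum_i z(a_i)\le2\,\mathrm{OPT}$. Taking suprema and adding the three classes, we obtain

$$
\sum_{i\in\mathbb Z}z_i\le6\,\mathrm{OPT}. \tag{5.3}
$$

Now let $x=2^i$ and $a\in[x,2x)$. Write $\mathbb P(B>a)=\mathbb P(B>4x)+f(a)$, where $f(a)=\mathbb P(a<B\le4x)$. If $B>4x$, then $B-a>a$. Hence $w(a)\mathbb P(B>4x)\le2z_i$, and these terms contribute at most $12\,\mathrm{OPT}$ to (5.2).

For the other terms, put $g(a)=\int_a^{2x}f(y)\,dy$. Since $g(a)\le\mathbb E[(B-a)^+\wedge2a]$, we have $w(a)/a\le2z_i/g(a)$. Applying (5.1) to a job of size $2a$ shows that also $w(a)/a\le\Gamma(4x)/x$. We substitute $u=g(a)$ and split the integral at $u=g(x)/M$:

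$$
\int_x^{2x}w(a)f(a)\frac{da}a\le\int_0^{g(x)}\min\Big\{\frac{2z_i}u,\frac{\Gamma(4x)}x\Big\}\,du\le2z_i\log M+\frac{\mathbb P(x<B\le4x)\,\Gamma(4x)}M .
$$

The last step uses $g(x)\le xf(x)$. By Proposition 3, the sum of the final terms over $i$ is at most $2\,\mathbb E[\Gamma(4B)]/M\le32\,\mathrm{OPT}$. Together with (5.3), this bounds (5.2) by

$$
\Big(12+\frac{12\log M+32}{\log2}\Big)\mathrm{OPT}\le(18\log M+59)\,\mathrm{OPT}. \qquad\blacksquare
$$

### 5.3 The tuned algorithm: proof of Theorem 2

Put $q=1+\delta$ and note that $\delta\le1/2$. We have $\kappa\le C\delta^{-2}$ in Proposition 5, so the mean time in progress is at most $CK^{4/5}\,\mathrm{OPT}$.

The event $\{V_0=\delta\}$ has probability $e^{-K}\le1/M$ and is independent of the input. On it, job 0 never exceeds level $2B_0/\delta$. By (5.1) and Proposition 3,

$$
\mathbb E[T_0;V_0=\delta]\le8K^{1/5}\,\mathrm{OPT}.
$$

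It remains to bound the waiting time when $V_0>\delta$. Fix $t>0$, the input and all weights other than $V_0$. Let $s(v)$ be the age of job 0 at time $t$ if $V_0=v$. Let $I$ be the set of $v\in[\delta,1]$ for which job 0 is waiting at time $t$.

By Lemma 2, $s(v)$ is non-decreasing in $v$. The set $I$ is a countable union of sets on which $s(v)=v\ell_k$ for some fixed $k$. Hence $(\log s)'(v)=1/v$ for almost every $v\in I$, and

$$
\log\frac{B_0}{s(v)}\ge\log\frac{s(1)}{s(v)}\ge\int_v^1\mathbf 1(u\in I)\,\frac{du}u .
$$

Let $\varphi(v)$ be the value of $(B_0-s_0)/\Lambda_0$ at time $t$, taken as zero if the job has left. The level of a present job is at most $qs(v)/v$, so

$$
\varphi(v)\ge\frac vq\Big(\frac{B_0}{s(v)}-1\Big)\ge\frac vq\int_v^1\mathbf 1(u\in I)\,\frac{du}u .
$$

On $[\delta,1]$, the distribution function of $V_0$ is $F(u)=e^{-L(1-u)}$. Since $1/(L\delta)\le\delta$,

$$
\mathbb E[V_0;V_0\le u]=uF(u)-\int_\delta^uF(y)\,dy\ge\Big(u-\frac1L\Big)F(u)\ge(1-\delta)\,uF(u).
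$$

Averaging over $V_0$, which has density $LF$ on $(\delta,1)$, we find

$$
\mathbb E[\varphi(V_0)]\ge\frac{1-\delta}q\int_IF(u)\,du=\frac{1-\delta}{qL}\,\mathbb P(V_0\in I,\ V_0>\delta). \tag{5.4}
$$

Here $qL/(1-\delta)=K(1+\delta)/(1-\delta)^2\le K(1+10\delta)$.

The set $O(t)$ does not depend on $V_0$. The times at which $0\in O(t)$ have mean total length $\mathrm{OPT}$. At all other times we apply (5.4), and then (3.1). The mean waiting time on $\{V_0>\delta\}$ is thus at most $(1+K+10K^{4/5})\,\mathrm{OPT}$. ∎

### 5.4 Poisson arrivals: proof of Theorem 3(a)

We use the branching description of a busy period, which goes back to Kendall [14]. Give every job $j$ its own Poisson process of rate $\lambda$ on $[0,B_j]$, and let a child of $j$ arrive whenever the age of $j$ passes a point of this process. The service rates sum to one, so this generates the Poisson arrivals, with parents as in Section 3.2.

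The jobs of a busy period, with their sizes, seeds and birth points, form a Galton–Watson tree with mean offspring $\rho$. This tree can be sampled before any scheduling takes place. In particular, (2.3) gives

$$
\mathbb P(D_0=d)=\varepsilon\rho^{d-1},\qquad d\ge1. \tag{5.5}
$$

Call job 0 and its descendants *inner* jobs, and the other jobs of the busy period *outer* jobs. Write $T_0=T^{\rm in}+T^{\rm out}$, according to which jobs are served during the sojourn of job 0.

**Lemma 3.** *Under both FB$_\rho$ and FB$_*$,*

$$
\mathbb E\big[\,|\psi'_{D_0}(\xi_0)|\,T^{\rm out}\big]\le\mathrm{OPT}\qquad\text{and}\qquad\mathbb E[T^{\rm in}]\le224\,\mathrm{OPT}.
$$

*Proof.* Let $\mathcal F$ be generated by the outer part of the tree, including the point at which job 0 is born. It determines $D_0$. By the branching property, it is independent of $B_0$, $\xi_0$ and the rest of the inner part.

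Consider a clock $u$ that starts at $r_0$ and measures the service given to outer jobs. The inner jobs do not affect how this service is divided, and outer jobs arrive only while outer jobs are served. On this clock, the evolution of the outer jobs is therefore $\mathcal F$-measurable. Let $\ell(u)$ be the highest level at which they are served during $(0,u]$.

The level of job 0, while it is present, is at least every level served since $r_0$. Conversely, once job 0 has been served at some level, the next outer service takes place at that level or higher. For almost every $u$, job 0 is thus present precisely if $V_0\ell(u)<B_0$, and its level is then $\ell(u)$. Put $c(u)=\min\{1,B_0/\ell(u)\}$. Since $V_0<1$ almost surely,

$$
T^{\rm out}=\int\mathbf 1(V_0<c(u))\,du,\qquad\int\frac{B_0\wedge\Lambda_0-s_0}{\Lambda_0}\,dt\ge\int(c(u)-V_0)^+\,du .
$$

Let $\psi=\psi_{D_0}$ and $c\le1$. As $\psi(0)=1$, we have $(c-\psi(\xi_0))^+=\int_0^{\xi_0}|\psi'(y)|\mathbf 1(\psi(y)<c)\,dy$. Taking the expectation over the exponential variable $\xi_0$ gives

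$$
\mathbb E[(c-V_0)^+]=\mathbb E\big[\,|\psi'(\xi_0)|\,\mathbf 1(V_0<c)\big].
$$

We apply this conditionally on $\mathcal F$ and $B_0$. The first claim then follows from (3.3).

While job 0 is present, no job is served beyond age $b=B_0/V_0$. Summing over the generations of inner jobs and using (2.2),

$$
\mathbb E[T^{\rm in}\mid B_0,V_0]\le\frac{B_0}{1-\lambda\mathbb E[B\wedge b]}=2p_b(B_0/2).
$$

Proposition 4 now gives $\mathbb E[T^{\rm in}]\le32\,\mathbb E[V_0^{-2}]\,\mathrm{OPT}$. Let $h=L$ for FB$_\rho$ and $h=n_{D_0}+2$ for FB$_*$. In both cases $V_0\ge1/h$, and $V_0<1/2$ has conditional probability at most $e^{-h/2}$. Hence $\mathbb E[V_0^{-2}]\le4+\sup_h h^2e^{-h/2}\le7$. ∎

Under FB$_\rho$ we have $|\psi'(\xi_0)|=1/L$ if $\xi_0<L-1$. Lemma 3 therefore gives

$$
\mathbb E[T_0;\xi_0<L-1]\le(L+224)\,\mathrm{OPT}.
$$

The complementary event has probability $\varepsilon/(e\theta)$ and is independent of the input. On it, job 0 never exceeds level $LB_0$. By (5.1) and Proposition 3, it contributes at most

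$$
\frac{\varepsilon}{e\theta}\cdot4LM\cdot\mathrm{OPT}\le6\,\mathrm{OPT},
$$

because $M\le2/\varepsilon$ and $L\le2\theta$. This proves part (a). ∎

### 5.5 Removing the parameter: proof of Theorem 3(b)

By (5.5), the depth of a job is typically of order $1/\varepsilon$, so it can stand in for the unknown load. Define

$$
d_*=\lceil3\theta/\varepsilon\rceil,\qquad n_*=n_{d_*},\qquad y_*=\sqrt{n_*/2}.
$$

The sequence $n_d$ is non-decreasing, and $\log d\le n_d\le\log d+6\log\log(3d)+C$. Hence $\theta\le n_*\le\theta+7\log\theta+C$.

Call job 0 *regular* if $D_0\le d_*$ and $\xi_0\le\max\{n_{D_0},y_*\}$. We have $|\psi_d'(y)|=1/(n_d+2)$ for $y<n_d$, and $|\psi_d'(y)|\ge1/(2y^2)$ for $y>n_d$. A regular job thus has $|\psi'_{D_0}(\xi_0)|\ge1/(n_*+2)$, and Lemma 3 gives

$$
\mathbb E[T_0;\text{regular}]\le(n_*+226)\,\mathrm{OPT}.
$$

It remains to show that irregular jobs contribute at most $C\cdot\mathrm{OPT}$. Let $Z-1$ be the number of jobs that job 0 would find under pre-emptive Last In First Out (LIFO), on the same input. These jobs are its ancestors under LIFO, so $Z$ also has the law (5.5). By (6.1) below, $W_b+b\le bZ$ for all $b$.

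Take $b=B_0/V_0$. The input after $r_0$ is independent of the past, of $B_0$ and of $\xi_0$. By (5.1) and (2.2), the conditional mean of $T_0$ is at most $Zp_b(b)=2ZV_0^{-1}p_b(B_0/2)$. We average over $B_0$ with Proposition 4 and use $1/V_0\le n_{D_0}+2$:

$$
\mathbb E[T_0;\text{irregular}]\le32\,\mathbb E\big[Z(n_{D_0}+2)^3;\text{irregular}\big]\,\mathrm{OPT}.
$$

We split the last expectation in two. At most $e^n/n^6$ values of $d$ have $n_d=n$. The event $\{\max\{D_0,Z\}\le d_*\}$ therefore contributes at most

$$
d_*\varepsilon\sum_{d\ge1}(n_d+2)^3e^{-\max\{n_d,y_*\}}\le8\,d_*\varepsilon\sum_{n\ge2}n^{-3}e^{-(y_*-n)^+}\le\frac{C\theta}{y_*^2}\le C.
$$

On the complementary event we use $Z(n_{D_0}+2)^3\le C\max\{D_0,Z\}^2$. Since $\rho^{d_*}\le\varepsilon^3$, its contribution is at most

$$
C\,\mathbb E[D_0^2;D_0>d_*]\le C\rho^{d_*}d_*^2\le C\varepsilon\theta^2\le C. \qquad\blacksquare
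$$

### 5.6 The lower bound: proof of Theorem 3(c)

We may assume that $\mathbb E[B]=1$ and $\rho\ge1/2$, since the claim is trivial for smaller loads. Every blind policy has $\mathbb E[T_\pi]\ge1/\varepsilon$ [8]. By the formula of Schrage and Miller [19], a job of size $x$ has mean sojourn time

$$
\frac{\rho\,\mathbb E[(B\wedge x)^2]}{2g(x)^2}+\int_0^x\frac{dy}{g(y)},\qquad g(x)=1-\rho\,\mathbb E[B;B\le x]=\varepsilon+\rho(1+x)e^{-x},
$$

under SRPT. As $\mathbb E[(B\wedge x)^2]\le2$,

$$
\mathrm{OPT}\le\int_0^\infty\frac{\rho e^{-x}}{g(x)^2}\,dx+\int_0^\infty\frac{e^{-y}}{g(y)}\,dy .
$$

Put $r=\theta+\log\theta$, so that $e^r=e\theta/\varepsilon$. The second integral is at most $2\log(1+r)+e^{-r}/\varepsilon$. In the first, the range $[0,1]$ contributes at most $C$, and the integrand equals $(1/g)'(x)/x$. Integration by parts bounds the remaining part by

$$
\int_1^\infty\frac{dx}{x^2g(x)}\le2\int_1^r\frac{e^x}{x^3}\,dx+\frac1{\varepsilon r}\le\frac C{\varepsilon\theta^2}+\frac1{\varepsilon r}.
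$$

Altogether $\mathrm{OPT}\le(1+C/\theta)/(\varepsilon r)$, and hence $\mathbb E[T_\pi]/\mathrm{OPT}\ge r-C$. ∎

## 6 Busy period functionals

### 6.1 The crude bound: proof of Proposition 3

Let $Q_\pi(t)$ be the number of jobs present under any policy $\pi$. This policy also processes the sizes truncated at $b$, and leaves at most $bQ_\pi(t)$ of that work undone. A work-conserving server of the truncated queue leaves no more, so its workload $X_b(t)$ satisfies

$$
X_b(t)\le b\,Q_\pi(t). \tag{6.1}
$$

Under LIFO, a job stays for the busy period that it initiates, and sees $\mathbb E[N]-1$ arrivals on average. By stationarity, this is also the mean number of jobs found by an arrival. Thus

$$
\mathbb E[W_b]+b\le b\,\mathbb E[N].
$$

Next take $\pi=\mathrm{SRPT}$ and integrate (6.1) over a busy period. If the truncated queue is served in FIFO order, then job $j$ contributes at least $B_j\wedge b$ times the work that it finds to the area under $X_b$. By (2.3),

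$$
\mathbb E[B\wedge b]\,\mathbb E[W_b]\le b\cdot\mathrm{OPT}.
$$

Now let $b=Rx$. Subadditivity gives $\nu_b(w)\le(1+w/x)\,\nu(x)$. With (2.1) and the two bounds above,

$$
\Gamma(b)\le\mathbb E[W_b]+b+\mathbb E[B\wedge b]\Big(1+R+\frac{\mathbb E[W_b]}x\Big)\nu(x)\le Rx\,\mathbb E[N]+(1+2R)\,\nu(x)\,\mathrm{OPT}.
$$

Integrating over $x$ with respect to the law of $B$ gives at most $(1+3R)M\cdot\mathrm{OPT}$. ∎

### 6.2 A lower bound for SRPT: proof of Proposition 4

Put $G=2R$. For $e\in\{0,1\}$, consider the level policy with unit weights and levels $G^{2k+e}$, $k\in\mathbb Z$, that breaks ties in favour of the *latest* arrival. Let $I_e$ be the integral in (3.2) for this policy.

Let $y=B_0/2$, let $n$ satisfy $G^n<y\le G^{n+1}$, and take $e\equiv n\pmod 2$. Job 0 reaches age $y$ while it is served at level $b=G^{n+2}$, and $RB_0\le b<G^2y$. At that moment, every later arrival $i$ has received at least $B_i\wedge b$. The elapsed time is therefore at least $P_b(y)\ge P_{RB_0}(y)$.

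Until that moment, the integrand of $I_e$ is at least $y/b\ge G^{-2}$. Hence $P_{RB_0}(B_0/2)\le G^2(I_0+I_1)$, and (3.2) bounds the mean by $4G^2\,\mathrm{OPT}$. ∎

### 6.3 Jobs in progress: proof of Proposition 5

Write $x=B_0$. At levels $\ell_k\le x/2$ the integrand in (3.2) equals 1, so these levels contribute at most $2\,\mathrm{OPT}$. Job 0 can reach any other level only if

$$
x/2<\ell_k\quad\text{and}\quad\ell_{k-1}<x/\delta. \tag{6.2}
$$

There are at most $\kappa$ such levels.

Fix one of them, and put $b=x/\delta$. Suppose that job $n$ is the last to have arrived when job 0 starts its piece at this level. No preceding piece is pending at that moment. Job 0 is subsequently interrupted only by the jobs $i>n$, each for at most $B_i\wedge b$. The index $n$ is a stopping time for the sequence $(A_i,B_i,V_i)$. As in (2.1), the conditional mean time in progress at this level is therefore at most

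$$
h(x)=x+\mathbb E[B\wedge b]\,\nu_b(x).
$$

Let $m$ be a median of $A$. We distinguish three ranges of sizes.

*Small jobs, $x\le\delta m/4$.* The steps $B_i\wedge b-A_i$ are at most $m/4-m\mathbf 1(A_i\ge m)$. The latter variables have mean at most $-m/4$ and are at least $-3m/4$. Wald's identity gives $\nu_b(x)\le4$, so $h(x)\le5x/\delta$. These jobs contribute at most $5\kappa\,\mathbb E[B]/\delta$.

*Large jobs, $x\ge4m$.* Now $\mathbb P(A\le x/4)\ge1/2$, and $\nu_b(x)\le4\nu_b(x/4)$. The lower bound in (2.1) gives $h(x)\le8p_b(x/2)$. By Proposition 4, these jobs contribute at most $128\,\kappa\,\delta^{-2}\,\mathrm{OPT}$.

*Intermediate jobs, $\delta m/4<x<4m$.* For these jobs, all levels in (6.2) lie in the fixed interval $(\delta m/8,\,8m/\delta)$, which contains at most $\kappa$ levels. A job starts a level only after all earlier jobs have passed it or left, so each level has at most one job in progress. A busy period has mean length $\mathbb E[B]\,\mathbb E[N]$. By (2.3), these jobs contribute at most $\kappa\,\mathbb E[B]$.

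Adding the four contributions proves the proposition. ∎

### 6.4 Congestion and load: proof of Proposition 1

(a) For Poisson arrivals, $\nu(w)=1+\lambda(w+\mathbb E[B])/(1-\rho)=(1+\lambda w)/(1-\rho)$.

(b) Put $\mu=\mathbb E[A]-\mathbb E[B]$. We use the following standard facts [1, Ch. VIII and X]. The work $W=W_\infty$ is distributed as the maximum of the random walk with steps $B_i-A_i$, and $\mu=\mathbb E[(A-B-W)^+]$ with $A$, $B$ and $W$ independent. Moreover, $\mathbb E[N]\,\mathbb P(W\le y)$ is the expected number of strict ascending ladder points of the walk in $[0,y]$, including the origin.

Each ladder point is followed by a step of at least $\eta$ with probability at least $\gamma$. This expected number is therefore at most $(1+y/\eta)/\gamma$, and

$$
\mu\,\mathbb E[N]\le\mathbb E[N]\;\mathbb E\int_0^A\mathbb P(W\le y)\,dy\le\frac1\gamma\Big(\sqrt c+\frac c{2\eta}\Big).
$$

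Next, $\mathbb E[(A-B)^+]\ge\mathbb E[(B-A)^+]\ge\eta\gamma$. By the Paley–Zygmund inequality, $\mathbb P(A-B\ge\eta\gamma/2)\ge\gamma'$, where $\gamma'=(\eta\gamma)^2/(4c)$. Each weak descending ladder step has mean duration $\mathbb E[N]$, and descends by at least $\eta\gamma/2$ with probability at least $\gamma'$. Wald's identity gives

$$
\nu(w)\le\frac{\mathbb E[N]}{\gamma'}\Big(1+\frac{2w}{\eta\gamma}\Big).
$$

The claim follows from $\mathbb E[B]\le\sqrt c$ and $\mu=\varepsilon\,\mathbb E[A]\ge\varepsilon\eta\gamma$.

(c) Scale time so that $\mathbb E[A]=1$, and put $y=(2c/\varepsilon)^{1/(p-1)}$. Then $\mathbb E[(A-y)^+]\le cy^{1-p}=\varepsilon/2$. Replacing each $A_i$ by $A_i\wedge y$ can only increase $\tau(w)$. It leaves a drift of at most $-\varepsilon/2$ and an overshoot of at most $y$. Hence $\nu(w)\le2(w+y)/\varepsilon$, and $M\le2(1+y)/\varepsilon$. ∎

## 7 Conclusion

The logarithmic gap between blind policies and SRPT requires no moment condition on the job sizes beyond a finite mean, and its leading constant is 1. With Poisson arrivals, no job size distribution is worse than the exponential by more than an additive constant in the ratio.

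Two questions remain open for general renewal arrivals. We obtain the constant 1 there only with a parameter, and the constant 18 without one, because the depth argument of Section 5.5 relies on the branching structure. We also do not know the correct second-order term in Theorem 2.

## Appendix: proof of Proposition 2

(a) Let the arrival rate be $\lambda=1-2\varepsilon$. A job has a large size $z$ with probability $\varepsilon/(\lambda(z-1))$, and size 1 otherwise. The load is then $1-\varepsilon$, and $\mathbb E[B]=\rho/\lambda\le3/2$. Comparison with LIFO gives $\mathrm{OPT}\le\mathbb E[B]/\varepsilon\le3/(2\varepsilon)$.

By the Pollaczek–Khinchine formula, the stationary workload is a sum of $n$ excess job sizes with probability $\varepsilon\rho^n$. Each summand stems from a large job with a probability that tends to $\varepsilon/\rho$ as $z\to\infty$, and is then uniform on $(0,z)$. The probability that no summand does so tends to $\varepsilon/(1-(\rho-\varepsilon))=1/2$.

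Fix $t_0>t_1>0$ and $\eta\in(0,1)$. Let $H$ be the event that the workload at time $-t_0$ exceeds $2t_0$. By the above, $\liminf_{z\to\infty}\mathbb P(H)\ge1/2$. The event $H$ is independent of later arrivals, and implies that $[-t_0,t_0]$ lies within one busy period.

Let $z\to\infty$ and then $t_0\to\infty$. On $H$, the ranks within the busy period of all jobs that arrive in $[-t_1,t_1]$ tend to infinity in probability. With conditional probability tending to one, all these jobs then have size 1 and weight at least $1-\eta$.

Since $V_0<1$, job 0 finishes at level 2. When it does so, every job that has arrived has received at least its weight in service. Hence $T_0\ge t_1\wedge T'$, where $T'$ is the first time after 0 at which an M/D/1 queue empties. This queue starts empty at time $-t_1$ and receives the same arrivals, with sizes $1-\eta$.

Finally let $t_1\to\infty$ and $\eta\to0$. The stationary M/D/1 queue with unit sizes has mean workload $\lambda/(2(1-\lambda))$, so (2.2) gives

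$$
\liminf_{z\to\infty}\mathbb E[T_{\rm eRMLF}]\ge\frac12\cdot\frac{1+\lambda/(2(1-\lambda))}{1-\lambda}=\frac{2-\lambda}{16\varepsilon^2}>\frac1{16\varepsilon^2}.
$$

For large $z$, the ratio to $\mathrm{OPT}$ therefore exceeds $1/(24\varepsilon)$.

(b) Take an M/M/1 queue with unit mean size and arrival rate $\lambda\in(\rho,1)$. Independently with probability $p$, extend each interarrival time by $(1/\rho-1/\lambda)/p$. The resulting GI/M/1 queue has load $\rho$.

As $p\to0$, its first busy period coincides with that of the M/M/1 queue with probability tending to one. The length and the number of jobs of that busy period are dominated by their M/M/1 counterparts, which have finite second moments. By (2.3) and dominated convergence, the average sojourn times under FIFO and SRPT converge to their M/M/1 values.

With exponential sizes, no blind policy improves on FIFO. Letting $\lambda\to1$, the claim follows from Theorem 3(c). ∎

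## References

[1] S. Asmussen. *Applied Probability and Queues*, 2nd ed. Springer, 2003.

[2] S. Banerjee, A. Budhiraja and A. L. Puha. Heavy traffic scaling limits for shortest remaining processing time queues with heavy tailed processing time distributions. *Ann. Appl. Probab.* 32, 2022.

[3] N. Bansal. On the average sojourn time under M/M/1/SRPT. *Oper. Res. Lett.* 33, 2005.

[4] N. Bansal and D. Gamarnik. Handling load with less stress. *Queueing Systems* 54, 2006.

[5] N. Bansal, B. Kamphorst and B. Zwart. Achievable performance of blind policies in heavy traffic. *Math. Oper. Res.* 43(3):949–964, 2018. arXiv:1512.07771.

[6] L. Becchetti and S. Leonardi. Nonclairvoyant scheduling to minimize the total flow time on single and parallel machines. *J. ACM* 51, 2004.

[7] L. Becchetti, S. Leonardi, A. Marchetti-Spaccamela, G. Schäfer and T. Vredeveld. Average-case and smoothed competitive analysis of the multilevel feedback algorithm. *Math. Oper. Res.* 31, 2006.

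[8] R. W. Conway, W. L. Maxwell and L. W. Miller. *Theory of Scheduling*. Addison-Wesley, 1967.

[9] N. Gast, B. Gaujal and A. Obrecht. Scheduling jobs with unknown size distribution in a M/G/1 queue: the shifted empirical Gittins. arXiv:2606.24703, 2026.

[10] A. Gupta, H. Kaplan, A. Lindermayr, J. Schlöter and S. Yingchareonthawornchai. A little clairvoyance is all you need. *FOCS*, 2025. See also arXiv:2603.17542 and arXiv:2609.07402.

[11] B. Kalyanasundaram and K. Pruhs. Minimizing flow time nonclairvoyantly. *J. ACM* 50, 2003.

[12] B. Kamphorst and B. Zwart. Heavy-traffic analysis of sojourn time under the foreground-background scheduling policy. arXiv:1712.03853, 2017.

[13] M.-Y. Kao, J. H. Reif and S. R. Tate. Searching in an unknown environment: an optimal randomized algorithm for the cow-path problem. *Inform. and Comput.* 131, 1996.

[14] D. G. Kendall. Some problems in the theory of queues. *J. Roy. Statist. Soc. B* 13, 1951.

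[15] M. Lin, A. Wierman and B. Zwart. Heavy-traffic analysis of mean response time under shortest remaining processing time. *Performance Evaluation* 68, 2011.

[16] C. Liu, T. Lykouris, J. Shen and A. Wierman. Sparse predict and demote: optimal scheduling with minimal size advice. arXiv:2611.10293, 2026.

[17] R. Motwani, S. Phillips and E. Torng. Nonclairvoyant scheduling. *Theoret. Comput. Sci.* 130, 1994.

[18] L. Schrage. A proof of the optimality of the shortest remaining processing time discipline. *Oper. Res.* 16, 1968.

[19] L. Schrage and L. W. Miller. The queue M/G/1 with the shortest remaining processing time discipline. *Oper. Res.* 14, 1966.

[20] Z. Scully, I. Grosof and M. Harchol-Balter. The Gittins policy is nearly optimal in the M/G/k under extremely general conditions. *Proc. ACM Meas. Anal. Comput. Syst.* 4, 2020.

[21] Z. Scully and M. Harchol-Balter. The Gittins policy in the M/G/1 queue. arXiv:2111.10703, 2021.

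[22] Z. Scully, M. Harchol-Balter and A. Scheller-Wolf. Simple near-optimal scheduling for the M/G/1. arXiv:1907.10792, 2019.
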